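\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\lnorm}[1]{\big\|#1\big\|_{\log}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

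\begin{document}

\title[Functional SLLN for integral homology]
{Functional strong law of large numbers for the integral homology of random geometric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Functional strong law of large numbers, random geometric complex, torsion, height of a subspace, topological crackle.}

\begin{abstract}
We determine the asymptotics of the integral homology, torsion included, of random \v{C}ech and Vietoris--Rips complexes in the thermodynamic regime. This answers, in that regime, a question of Bobrowski and Kahle. For $n$ uniform points in a domain of $\R^d$, we prove that at every scale the logarithm of the order of the torsion subgroup, divided by $n$, converges to a constant, and that cyclic summands of bounded order account for the whole limit. In degrees $1\le k\le d-3$, every prime power occurs with positive density. The convergence is almost sure and uniform on compact sets of scales that avoid a deterministic countable set, so an exponential burst of torsion can occur nowhere else. A strong law of the same kind holds for every stationary ergodic random complex with finite simplex densities. We also prove a central limit theorem for the multiplicities of the summands, and we extend to torsion the strong law of Owada and Wei for Betti numbers in the tail. The main tool is an inequality that charges the creation of torsion to the height of the space of boundaries.
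\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the part of the homology of random noise that Betti numbers fail to record. Place balls of equal radius around a large random sample in $\R^4$. Here and there some of the points happen to trace out a projective plane, and the union of balls acquires a loop that does not bound, although its double does. Such a loop is invisible over the rationals and counts as a hole over the field with two elements. To account for it one has to work over the integers, where the $k$th homology group of a finite complex $K$ has a unique decomposition
\begin{equation}\label{e:decomp}
H_k(K;\Z)\cong \Z^{N_0(K)}\oplus T(K),\qquad T(K)\cong\bigoplus_{q\in\Q}(\Z/q\Z)^{N_q(K)}.
\end{equation}
Here $\Q$ is the set of prime powers $q>1$, the number $N_0(K)$ is the $k$th Betti number, and $T(K)$ is the \emph{torsion subgroup}.

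Much is known about $N_0$. After the work of Kahle \cite{kahle}, laws of large numbers and central limit theorems were obtained in the \emph{thermodynamic regime}, where a typical point has boundedly many neighbors \cite{ysa,gtt}. They were later extended to persistent Betti numbers \cite{hst,kp,tada}. For distributions with unbounded support, the cycles far from the origin form the layered pattern called \emph{topological crackle} \cite{abw,oa,owada}. Owada and Wei \cite{ow} proved a functional strong law of large numbers (SLLN) for the Betti numbers of this pattern, down to the \emph{weak core}, where the thermodynamic regime sets in. All of these results use coefficients in a field.

Among the open problems of their survey \cite{bk}, Bobrowski and Kahle point out that torsion is to be expected when $d\ge4$, and they ask what can be said about the limiting distribution of the torsion subgroup. Two very different pictures are conceivable for a complex on $n$ points.
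\begin{itemize}
\item \emph{Local torsion.} The group $T(K)$ is a sum of a great many small cyclic groups.
\item \emph{Global torsion.} A few cyclic summands, of order exponential in $n$, make up a substantial part of $T(K)$.
\end{itemize}
Enormous torsion groups are familiar from combinatorial models. They occur in Kalai's acyclic complexes \cite{kalai}. Experiments show a \emph{torsion burst}, in which a huge and nearly cyclic group appears for a moment in the Linial--Meshulam process \cite{klnp}; see \cite{lp} for a related conjecture. For geometric complexes, the closest result that we know is that of Auffinger, Lerario and Lundberg \cite{all}. They show that each possible homotopy type is taken by a positive proportion of the connected components, which produces some local torsion. Counting components, however, says nothing about the giant component. Limit theorems over a fixed field do not help either, since they cannot see a summand whose order is a prime of size $e^{cn}$.

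Our objective is to decide between the two pictures. For the complex $K_n(t)$ built on $n$ uniform points at any scale $t$ of the thermodynamic regime, we prove that there are constants $\nu_q(t)$ such that
\begin{equation}\label{e:intro}
\sum_{q\in\Q}\Big|\frac{N_q(K_n(t))}{n}-\nu_q(t)\Big|\log q\longrightarrow0 .
\end{equation}
Thus $|T(K_n(t))|=e^{(\tau(t)+o(1))n}$ with $\tau(t)=\sum_q\nu_q(t)\log q$, and the torsion is local, on both sides of the percolation threshold and at the threshold itself. The convergence in \eqref{e:intro} holds in probability at every scale. It holds as a functional SLLN outside a countable set of scales. We also prove an almost sure version for arbitrary stationary ergodic complexes, with no mixing or finite range assumption.

The convergence of each single term in \eqref{e:intro} is within reach of existing methods. The difficulty is the sum. Proofs for Betti numbers rest on the fact that adding a simplex changes them by at most one, and $\log|T|$ has no such property. To see this, join $n+1$ circles in a row by mapping cylinders of degree two, and attach a triangulated disk to the first circle. The result has $O(n)$ simplices and $H_1\cong\Z/2^n\Z$. Deleting a single triangle of the disk changes $H_1$ to $\Z$. So one simplex can create all of the torsion, and the usual cutting of space into boxes gives no control.

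We get around this with a second quantity, the \emph{height} of the rational space of boundaries in the sense of Schmidt \cite{schmidt}. Adding a simplex raises the height by a bounded amount at most, and any large gain of torsion is paid for by a drop in height (Proposition \ref{p:height}). This yields a family of monotone, superadditive functionals. Their limits are suprema over the size of a box, and the locality of torsion comes down to exchanging two suprema. Covolumes of this type appear as regulators in the study of torsion growth in towers of covering spaces \cite{bv,luck}, and related determinants on F\o lner sets are studied in \cite{lt}. A special case of our inequality is the classical Hadamard bound on torsion, as in \cite{soule}. To our knowledge, the use of the height to localize torsion is new.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:main} states the results for uniform samples, for stationary complexes, and for the tail of a regularly varying density. Section \ref{sec:proofs} contains the proofs, and the Appendix supplies the probabilistic estimates.

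We close with what is not proved here. We do not know whether the countable set of exceptional scales is empty. In the tail of a distribution, we obtain the limit of each $N_q$ at all intensities, but the analogue of \eqref{e:intro} only below the percolation threshold. Remark \ref{r:boundary} explains the obstacle, which is also present for other nonuniform densities and for closed manifolds.

\section{Setup}\label{sec:setup}

Fix integers $d\ge2$ and $k\ge1$. We write $B(x,r)$ for the open Euclidean ball and put $W_s=[0,s)^d$.

\begin{definition}
Let $\X\subset\R^d$ be finite and $t\ge0$. The \emph{\v{C}ech complex} and the \emph{Vietoris--Rips complex} at scale $t$ both have vertex set $\X$. A subset $\sigma\subset\X$ with at least two elements is a simplex
\begin{enumerate}
\item of the \v{C}ech complex if $\bigcap_{x\in\sigma}B(x,t/2)\ne\emptyset$;
\item of the Vietoris--Rips complex if its diameter is less than $t$.
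\end{enumerate}
\end{definition}

The symbol $K(\X,t)$ denotes either one of these complexes, the choice being fixed throughout. It increases with $\X$ and with $t$, and all its simplices have diameter at most $t$.

For a finite complex $K$, let $S_j(K)$ be the number of $j$-simplices. Let $N_q(K)$ and $T(K)$ be as in \eqref{e:decomp}; they always refer to the fixed degree $k$. The group $T(K)$ is encoded by the sequence $\bN(K)=(N_q(K))_{q\in\Q}$. We measure such sequences in the norm
$$
\lnorm{\mathbf a}=\sum_{q\in\Q}|a_q|\log q,\qquad\text{so that}\qquad \lnorm{\bN(K)}=\log|T(K)|.
$$

Let $\HH$ be a Poisson process of unit intensity on $\R^d$. Let $t_c\in(0,\infty)$ be the percolation threshold of the graph that joins the points of $\HH$ at distance less than $t$. The limits in our theorems are expressed through
\begin{equation}\label{e:nu}
\nu_q(t):=\lim_{s\to\infty}s^{-d}\,\E\big[N_q\big(K(\HH\cap W_s,t)\big)\big],\qquad q\in\Q\cup\{0\}.
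\end{equation}
We write $\bnu(t)=(\nu_q(t))_{q\in\Q}$.

\section{Functional strong law of large numbers}\label{sec:main}

\subsection{Uniform case}

Let $\Omega\subset\R^d$ be a bounded Borel set of volume one whose boundary has volume zero. Let $X_1,X_2,\dots$ be independent and uniform on $\Omega$, and put
$$
\X_n=\{X_1,\dots,X_n\},\qquad K_n(t)=K(n^{1/d}\X_n,t).
$$

\begin{theorem}\label{t:main}
The limits \eqref{e:nu} exist and are continuous in $t$, and $\tau(t):=\lnorm{\bnu(t)}$ is finite.

\smallskip\noindent
$(i)$ For every $t\ge0$, as $n\to\infty$,
$$
\lnorm{n^{-1}\bN(K_n(t))-\bnu(t)}\to0\quad\text{in probability}.
$$
In particular, $n^{-1}\log|T(K_n(t))|\to\tau(t)$ in probability.

\smallskip\noindent
$(ii)$ There is a deterministic function $J:[0,\infty)\to[0,\infty)$, which vanishes on $[0,t_c)$ and satisfies $\sum_{t<u}J(t)<\infty$ for all $u$, such that the following holds almost surely. Whenever $t_n\to t$, we have $n^{-1}N_q(K_n(t_n))\to\nu_q(t)$ for all $q\in\Q\cup\{0\}$, and
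\begin{equation}\label{e:burst}
\limsup_{n\to\infty}\lnorm{n^{-1}\bN(K_n(t_n))-\bnu(t)}\le J(t).
\end{equation}
Consequently, almost surely, for every compact set $I$ disjoint from the countable set $\{J>0\}$,
$$
\sup_{t\in I}\lnorm{n^{-1}\bN(K_n(t))-\bnu(t)}\to0 .
$$

\smallskip\noindent
$(iii)$ If $k\le d-3$, then $\nu_q(t)>0$ for all $q\in\Q$ and all $t>0$.
\end{theorem}

\begin{remark}
The scales $t_n$ in \eqref{e:burst} may depend on the sample. So \eqref{e:burst} covers torsion bursts, however brief they are. A burst of exponential size can take place only at the countably many scales where $J>0$, and the exponential rates of all bursts in a bounded range of scales have a finite sum. For the \v{C}ech complex the range of $k$ in $(iii)$ is the largest possible, since a union of finitely many balls in $\R^d$ has no torsion in degrees $k\ge d-2$ (see \cite[Corollary 3.46]{hatcher}).
\end{remark}

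\begin{example}
Take $d=4$, $k=1$ and any $t>0$. The torsion subgroup of $H_1(K_n(t);\Z)$ has order $e^{(\tau(t)+o(1))n}$ in probability, with $\tau(t)>0$. On the other hand, for each $M$, the logarithm of the largest order of an element of this subgroup is at most
$$
\sum_{q\le M}\log q+\sum_{q>M}N_q(K_n(t))\log q .
$$
By $(i)$, this largest order is therefore $e^{o(n)}$ in probability. Moreover, by the universal coefficient theorem, for every prime $p$ the Betti number over $\Z/p\Z$ exceeds the rational one by at least $(\nu_p(t)+o(1))n$. Hence the limiting Betti curve depends on the field, at every positive scale.
\end{example}

The multiplicities have Gaussian fluctuations. We state this for Poisson input.

\begin{theorem}\label{t:clt}
Fix $t>0$ and $q_1,\dots,q_j\in\Q$, and let $K_n'=K(\HH\cap W_{n^{1/d}},t)$. Then
$$
n^{-1/2}\big(N_{q_i}(K_n')-\E[N_{q_i}(K_n')]\big)_{1\le i\le j}
$$
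converges in distribution to a centered Gaussian vector. If $k\le d-3$, each coordinate of the limit has positive variance.
\end{theorem}

\subsection{Stationary case}

Locality of torsion does not depend on independence or on the rule that defines the simplices. Let $\mathcal K$ be a random simplicial complex whose vertex set is a locally finite subset of $\R^d$. Write $\mathcal K|_A$ for the subcomplex induced on the vertices in $A$. An \emph{integer box} is a set $\prod_i[a_i,b_i)$ with integers $a_i<b_i$.

\begin{theorem}\label{t:stationary}
Suppose that the law of $\mathcal K$ is invariant and ergodic under translations by $\Z^d$. Suppose also that $\E[S_k(\mathcal K|_A)+S_{k+1}(\mathcal K|_A)]/\vol(A)$ is bounded over integer boxes $A$. Then there is a deterministic sequence $\bnu^{\mathcal K}$ of finite norm such that, as $s\to\infty$ through the integers,
$$
\lnorm{s^{-d}\,\bN(\mathcal K|_{W_s})-\bnu^{\mathcal K}}\to0\quad\text{a.s.}
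$$
\end{theorem}

The theorem applies at every scale to the \v{C}ech and Vietoris--Rips complexes of any stationary point process that is ergodic under $\Z^d$ and whose number of points in $W_1$ has a finite moment of order $k+2$. It also allows simplices of unbounded diameter.

\begin{remark}\label{r:boundary}
The way in which the finite complexes are cut out matters. Continue the row of mapping cylinders from the Introduction indefinitely in both directions. Its finite pieces have no torsion, but its quotient by a shift of $n$ steps has torsion subgroup $\Z/(2^n-1)\Z$. Thus Theorem \ref{t:stationary} is false with periodic boundary conditions. Our proofs use that the complex under study is an induced piece of a larger homogeneous one. This property is lost on a closed manifold and for a nonuniform density.
\end{remark}

\subsection{Regularly varying tail case}

We now return to the setting of \cite{ow}. Let the points $X_i$ have a spherically symmetric density $f$ whose radial profile $f(r)$ is regularly varying with exponent $-\alpha$, where $\alpha>d$. Let $R_n\to\infty$ satisfy $nf(R_n)\to\lambda\in(0,\infty)$, so that $B(0,R_n)$ is the weak core up to a constant factor. Put
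$$
K_n^\circ(t)=K\big(\X_n\setminus B(0,R_n),t\big),\qquad u(x)=\lambda\|x\|^{-\alpha},
$$
and define
$$
\mu_q(t)=\int_{\|x\|\ge1}u(x)\,\nu_q\big(u(x)^{1/d}t\big)\,dx,\qquad \boldsymbol\mu(t)=(\mu_q(t))_{q\in\Q}.
$$

\begin{theorem}\label{t:tail}
$(i)$ For every $\lambda>0$ and $q\in\Q\cup\{0\}$, almost surely $R_n^{-d}N_q(K_n^\circ(t))\to\mu_q(t)$, uniformly on compact subsets of $[0,\infty)$.

\smallskip\noindent
$(ii)$ If $\lambda^{1/d}t_0<t_c$, then
$$
\sup_{0\le t\le t_0}\lnorm{R_n^{-d}\,\bN(K_n^\circ(t))-\boldsymbol\mu(t)}\to0\quad\text{a.s.}
$$
\end{theorem}

The weak core case of \cite[Theorem 3.1]{ow} is part $(i)$ with $q=0$, $t\le1$ and $\lambda<(e\omega_d)^{-1}$, where $\omega_d$ is the volume of the unit ball. Comparison with a branching process gives $\omega_dt_c^d\ge1$, so part $(ii)$ also covers that entire range.

\begin{example}
Let $f(x)=c_0/(1+\|x\|^\alpha)$ and $R_n=(cn)^{1/\alpha}$, so that $\lambda=c_0/c$. Let $k\le d-3$ and $t>0$. For every $c>0$ and every prime power $q$,
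$$
n^{-d/\alpha}N_q(K_n^\circ(t))\to c^{d/\alpha}\mu_q(t)>0\quad\text{a.s.}
$$
Every finite cyclic group of prime power order is thus present in the crackle, and its multiplicity is of the same order as the Betti number. If $c>c_0(t/t_c)^d$, then in addition $n^{-d/\alpha}\log|T(K_n^\circ(t))|\to c^{d/\alpha}\lnorm{\boldsymbol\mu(t)}$ almost surely.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The letter $C$ stands for finite constants whose value can change at each occurrence. Put $F=S_k+S_{k+1}$.

\begin{definition}
A function $\Phi$ on isomorphism classes of finite complexes is \emph{admissible} if it is additive over disjoint unions, nondecreasing under inclusion, and satisfies $0\le\Phi\le CF$. An admissible $\Phi$ is \emph{Lipschitz} if
$$
\Phi(K)-\Phi(K')\le C\big(F(K)-F(K')\big)\quad\text{whenever }K'\subset K.
$$
\end{definition}

Admissible functionals are superadditive. Indeed, if $V_1,\dots,V_j$ are disjoint sets of vertices of $K$, the disjoint union of the induced subcomplexes $K|_{V_i}$ is a subcomplex of $K$, so
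\begin{equation}\label{e:super}
\Phi(K)\ge\sum_{i=1}^j\Phi(K|_{V_i}).
\end{equation}

Let $C_k(K)$ be the group of integral $k$-chains, and let $\B(K)\subset C_k(K)$ be the image of the boundary map $\partial_{k+1}$. Let $\overline\B(K)$ be the set of chains that have a nonzero multiple in $\B(K)$. As $C_k(K)/\ker\partial_k$ is free, $T(K)$ is the torsion subgroup of $C_k(K)/\B(K)$. That is,
\begin{equation}\label{e:T}
T(K)=\overline\B(K)/\B(K).
\end{equation}

\begin{lemma}\label{l:Nq}
For each $q\in\Q\cup\{0\}$, the functional $N_q$ is a linear combination of Lipschitz admissible functionals.
\end{lemma}

\begin{proof}
We have $N_0=S_k-\rank\partial_k-\rank\partial_{k+1}$, and each of the three terms is Lipschitz admissible. Next, let $\ell_m(K)$ be the logarithm of the order of the image of $\partial_{k+1}$ with coefficients in $\Z/m\Z$. Adding a $(k+1)$-simplex multiplies this order by a factor between $1$ and $m$, and adding any other simplex leaves it unchanged. So $\ell_m$ is Lipschitz admissible.

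Let $d_1,\dots,d_r$ be the nonzero diagonal entries of the Smith normal form of $\partial_{k+1}$. Then $T(K)\cong\bigoplus_i\Z/d_i\Z$. For a prime $p$ with valuation $v_p$, we have $\ell_{p^j}=\sum_i(j-v_p(d_i))_+\log p$. Taking second differences gives
$$
N_{p^j}=\frac{\ell_{p^{j+1}}-2\ell_{p^j}+\ell_{p^{j-1}}}{\log p},\qquad j\ge1.\qedhere
$$
\end{proof}

We come to the main step. Give $C_k(K)\otimes\R$ the inner product for which the $k$-simplices, each with a chosen orientation, are orthonormal. For a subgroup $\Lambda\subset C_k(K)$, let $\covol(\Lambda)$ be the square root of the Gram determinant of a basis of $\Lambda$, with $\covol(\{0\})=1$. This determinant is a positive integer, so $\covol(\Lambda)\ge1$. The logarithmic \emph{height} of the space of boundaries is
$$
h(K)=\log\covol\big(\overline\B(K)\big)\ge0 .
$$
With $\gamma=\frac12\log(k+2)$, define
\begin{equation}\label{e:G}
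G(K)=\gamma S_{k+1}(K)-h(K),\qquad G_m(K)=G(K)-\log|mT(K)|,\quad m\ge1,
\end{equation}
where $mT=\{mx:x\in T\}$.

\begin{proposition}\label{p:height}
Let $K'\subset K$, and let $\iota:T(K')\to T(K)$ be induced by the inclusion. Then
\begin{equation}\label{e:height}
\log\big[T(K):\iota T(K')\big]\le G(K)-G(K').
\end{equation}
The functionals $G$ and $G_m$ are admissible, and $\log|T|\le G\le\gamma S_{k+1}$. Moreover, $G_{j!}(K)\uparrow G(K)$ as $j\to\infty$, for every $K$.
\end{proposition}

\begin{proof}
Regard $C_k(K')$ as a subgroup of $C_k(K)$. This preserves inner products. Let
$$
\Lambda=\overline\B(K')+\B(K).
$$
Then $\B(K)\subset\Lambda\subset\overline\B(K)$, and $\Lambda/\B(K)=\iota T(K')$ by \eqref{e:T}. Hence
\begin{equation}\label{e:index}
\big[T(K):\iota T(K')\big]=\big[\overline\B(K):\Lambda\big]=\frac{\covol(\Lambda)}{\covol(\overline\B(K))}.
\end{equation}
The group $\Lambda$ is obtained from $\overline\B(K')$ by adjoining, one after another, the boundaries of the $(k+1)$-simplices of $K$ that are not in $K'$. Each of these vectors has length $\sqrt{k+2}=e^\gamma$. Suppose that we adjoin such a vector $v$ to a subgroup $\Lambda_0$ of $C_k(K)$. If $v$ lies outside the real span of $\Lambda_0$, the covolume is multiplied by the distance from $v$ to that span, which is at most $e^\gamma$. If $v$ lies in the span, then $\Lambda_0$ has finite index in $\Lambda_0+\Z v$, and the covolume does not increase. Therefore
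$$
\log\covol(\Lambda)\le h(K')+\gamma\big(S_{k+1}(K)-S_{k+1}(K')\big).
$$
Together with \eqref{e:index}, this gives \eqref{e:height}.

In particular, $G$ is nondecreasing. Multiplication by $m$ maps $T(K)/\iota T(K')$ onto $mT(K)/\iota(mT(K'))$, so
$$
|mT(K)|\le|mT(K')|\cdot\big[T(K):\iota T(K')\big].
$$
By \eqref{e:height}, $G_m$ is nondecreasing as well. Comparison with the empty complex gives $G_m\ge0$, and the case $m=1$ reads $\log|T|\le G$. Also $G_m\le G\le\gamma S_{k+1}$, because $h\ge0$. Additivity holds since the chain group of a disjoint union is an orthogonal direct sum. Finally, the finite groups $j!\,T(K)$ decrease with $j$ and are eventually trivial.
\end{proof}

The subgroup $mT$ controls the large summands in the following sense.

\begin{lemma}\label{l:norm}
Let $K_n$ be finite complexes and let $a_n>0$. Suppose that $a_n^{-1}N_q(K_n)\to\nu_q$ for every $q\in\Q$, and that $a_n^{-1}G(K_n)$ is bounded. Then $\bnu=(\nu_q)_{q\in\Q}$ has finite norm, and
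$$
\limsup_{n\to\infty}\lnorm{a_n^{-1}\bN(K_n)-\bnu}\le\inf_{m\ge1}\limsup_{n\to\infty}\frac{G(K_n)-G_m(K_n)}{a_n}.
$$
\end{lemma}

\begin{proof}
The norm is finite by Fatou's lemma, since $\log|T|\le G$. Fix $m\ge1$, $\epsilon\in(0,1)$ and $M\ge m^{1/\epsilon}$. For $q>M$ we have $|m(\Z/q\Z)|\ge q/m\ge q^{1-\epsilon}$. Hence
$$
(1-\epsilon)\sum_{q>M}N_q(K_n)\log q\le\log|mT(K_n)|=G(K_n)-G_m(K_n).
$$
The finitely many terms with $q\le M$ converge, so the left side of the claimed inequality is at most
$$
\frac1{1-\epsilon}\limsup_{n\to\infty}\frac{G(K_n)-G_m(K_n)}{a_n}+\sum_{q>M}\nu_q\log q .
$$
Let $M\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For an admissible $\Phi$, put
\begin{equation}\label{e:phi}
\phi_L(t)=L^{-d}\,\E\big[\Phi\big(K(\HH\cap W_L,t)\big)\big],\qquad \phi(t)=\sup_{L>0}\phi_L(t).
\end{equation}
Proposition \ref{p:lln} in the Appendix shows that $\phi_L(t)\to\phi(t)$ as $L\to\infty$, and it gives the laws of large numbers for $\Phi(K_n(t))$. By Lemma \ref{l:Nq}, that proposition yields the existence and continuity of $\nu_q$. It also yields the almost sure convergence of $n^{-1}N_q(K_n(t_n))$ asserted in $(ii)$.

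Write $g_L,g$ for the functions \eqref{e:phi} when $\Phi=G$, and $g_{m,L},g_m$ when $\Phi=G_m$. By Proposition \ref{p:height} and monotone convergence, $\sup_mg_{m,L}(t)=g_L(t)$ for every $L$. Exchanging the two suprema, we obtain
\begin{equation}\label{e:exchange}
\sup_{m}g_m(t)=\sup_L\sup_mg_{m,L}(t)=\sup_Lg_L(t)=g(t).
\end{equation}

\begin{proof}[Proof of $(i)$]
By Proposition \ref{p:lln} $(b)$, the countably many sequences
$$
n^{-1}N_q(K_n(t)),\qquad n^{-1}G(K_n(t)),\qquad n^{-1}G_m(K_n(t))
$$
converge in probability to $\nu_q(t)$, $g(t)$ and $g_m(t)$ respectively. Every subsequence thus has a further subsequence along which all of them converge almost surely. Along it, Lemma \ref{l:norm} shows that $\tau(t)<\infty$ and that
$$
\limsup_n\lnorm{n^{-1}\bN(K_n(t))-\bnu(t)}\le\inf_m\big(g(t)-g_m(t)\big).
$$
The right side is zero by \eqref{e:exchange}.
\end{proof}

\begin{proof}[Proof of $(ii)$]
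Define $J(t)=g(t+)-g(t)$. The function $g$ is finite and nondecreasing, so $\sum_{t<u}J(t)\le g(u)<\infty$. By Proposition \ref{p:lln} $(a)$, $J$ vanishes on $[0,t_c)$.

Consider the almost sure event on which Proposition \ref{p:lln} $(c)$ holds for $G$, for all $G_m$, and for the functionals in Lemma \ref{l:Nq}. On this event, whenever $t_n\to t$,
$$
\limsup_{n\to\infty}\frac{G(K_n(t_n))-G_m(K_n(t_n))}{n}\le g(t+)-g_m(t).
$$
By \eqref{e:exchange}, the infimum of the right side over $m$ is $J(t)$. Now \eqref{e:burst} follows from Lemma \ref{l:norm}. The last assertion of $(ii)$ is an instance of a general fact: if maps $\psi_n$ from a compact metric space to a normed space satisfy $\psi_n(t_n)\to\psi(t)$ whenever $t_n\to t$, then $\psi_n\to\psi$ uniformly.
\end{proof}

\begin{proof}[Proof of $(iii)$]
Take $L$ from Lemma \ref{l:moore}. Consider the cubes $Lz+W_L$, $z\in\Z^d$, that lie in $W_s$. Call $Lz+[t,L-t)^d$ the \emph{inner part} of such a cube, and call the cube \emph{isolated} if all its points of $\HH$ lie in the inner part. The points in an isolated cube span a union of components of $K(\HH\cap W_s,t)$.

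Condition on the set of isolated cubes and on the points outside them. Then $N_q(K(\HH\cap W_s,t))$ is a nonnegative constant plus a sum of independent copies of
$$
\xi=N_q\big(K(\HH\cap[t,L-t)^d,t)\big),
$$
one for each isolated cube. Lemma \ref{l:moore} gives $\P(\xi\ge1)>0$, and clearly $\P(\xi=0)>0$. The expected number of isolated cubes is at least a positive multiple of $s^d$ for large $s$. So there is $c>0$ such that, for large $s$,
\begin{equation}\label{e:lower}
\E\big[N_q(K(\HH\cap W_s,t))\big]\ge cs^d,\qquad \Var\big(N_q(K(\HH\cap W_s,t))\big)\ge cs^d .
\end{equation}
The first inequality gives $\nu_q(t)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:clt}}

We follow the route taken for Betti numbers in \cite{ysa,hst}, which is based on \cite[Theorem 3.1]{py}. That theorem concerns a translation invariant, polynomially bounded functional $H$ of finite point sets, and its add one cost
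$$
\Delta_A=H\big((\HH\cap A)\cup\{0\}\big)-H(\HH\cap A).
$$
Suppose that $\E[\Delta_A^4]$ is bounded over cubes $A$ containing $0$. Suppose also that $\Delta_A$ converges almost surely, to one and the same random variable, along every sequence of cubes tending to $\R^d$. Then $n^{-1}\Var H(\HH\cap W_{n^{1/d}})$ converges to some $\sigma^2\ge0$, and the centered functional divided by $\sqrt n$ converges in distribution to $N(0,\sigma^2)$.

The hypotheses are preserved by linear combinations. By the proof of Lemma \ref{l:Nq} and the Cram\'er--Wold device, it suffices to check them for $H=\ell_m(K(\cdot,t))$. The Lipschitz property gives polynomial boundedness, and also $0\le\Delta_A\le C\,|\HH\cap B(0,t)|^{k+1}$.

Now suppose $A\supset B(0,t)$. Work with coefficients in $\Z/m\Z$. Let $V$ be the group generated by the boundaries of the $(k+1)$-simplices that contain $0$; it is finite and does not depend on $A$. Let $\B_A$ be the group of $k$-boundaries of $K(\HH\cap A,t)$. Then
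$$
\Delta_A=\log[V:V\cap\B_A].
$$
The subgroup $V\cap\B_A$ increases with $A$. Since $V$ is finite, this subgroup is constant once $A$ contains a sufficiently large ball. This proves the required convergence. Positivity of the variances follows from \eqref{e:lower}. \qed

\subsection{Proof of Theorem \ref{t:stationary}}

Let $\Phi$ be admissible. By \eqref{e:super}, the nonnegative process $\Phi(\mathcal K|_A)$, indexed by integer boxes, is stationary and superadditive. Its spatial constant
$$
\phi^{\mathcal K}=\sup_A\frac{\E[\Phi(\mathcal K|_A)]}{\vol(A)}
$$
is finite by assumption. The ergodic theorem of Akcoglu and Krengel \cite{ak} states that, for such a process over an ergodic system, $s^{-d}\Phi(\mathcal K|_{W_s})\to\phi^{\mathcal K}$ almost surely.

By Lemma \ref{l:Nq}, each $s^{-d}N_q(\mathcal K|_{W_s})$ converges almost surely to a constant $\nu_q^{\mathcal K}$. The constants $g^{\mathcal K}$ and $g_m^{\mathcal K}$ belonging to $G$ and $G_m$ satisfy $\sup_mg_m^{\mathcal K}=g^{\mathcal K}$, by the same exchange of suprema as in \eqref{e:exchange}. Lemma \ref{l:norm} completes the proof. \qed

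\subsection{Proof of Theorem \ref{t:tail}}

Part $(i)$ follows from Lemma \ref{l:Nq} and Proposition \ref{p:tail}. For part $(ii)$, apply Proposition \ref{p:tail} to $G$ and $G_m$. Almost surely, whenever $t_n\to t\le t_0$,
$$
\frac{G(K_n^\circ(t_n))-G_m(K_n^\circ(t_n))}{R_n^d}\to\int_{\|x\|\ge1}u(x)\,(g-g_m)\big(u(x)^{1/d}t\big)\,dx .
$$
The integrand is at most $g(\lambda^{1/d}t_0)\,u(x)$, which is integrable because $\alpha>d$. For $m=j!$ it decreases to zero as $j\to\infty$, by \eqref{e:exchange} and the monotonicity of $G_{j!}$ in $j$. Dominated convergence and Lemma \ref{l:norm} now give
$$
\lnorm{R_n^{-d}\,\bN(K_n^\circ(t_n))-\boldsymbol\mu(t)}\to0 .
$$
As in Theorem \ref{t:main} $(ii)$, this implies uniform convergence on $[0,t_0]$. \qed

\section{Appendix}

In Sections \ref{sec:A1} and \ref{sec:A2}, $\Phi$ is an admissible functional, and $\phi_L,\phi$ are given by \eqref{e:phi}. We put $t^*=\infty$ if $\Phi$ is Lipschitz, and $t^*=t_c$ otherwise. The Mecke formula and the Poincar\'e inequality for Poisson processes can be found in \cite{lastpenrose}.

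\subsection{Strong law for admissible functionals}\label{sec:A1}

For $y\in\X$, define $Z(y,\X)$ as follows. If $\Phi$ is Lipschitz, it is the number of $k$- and $(k+1)$-simplices of $K(\X,t)$ that contain $y$. Otherwise it is the number of such simplices in the component of $y$. In both cases $Z$ increases with $\X$ and $t$. For $t<t^*$, the variable $Z(0,\HH\cup\{0\})$ has finite moments of all orders. In the second case this is because subcritical cluster sizes have exponential tails \cite[Section 10.1]{penrose}.

Let $\Gamma_L$ be the set of points within distance $t$ of the walls of the grid of cubes $Lz+W_L$, $z\in\Z^d$. This periodic set has density at most $2dt/L$.

\begin{lemma}\label{l:cut}
For every finite set $\X$ and every $y\in\X$,
\begin{gather}
0\le\Phi(K(\X,t))-\Phi(K(\X\setminus\{y\},t))\le CZ(y,\X),\label{e:addone}\\
0\le\Phi(K(\X,t))-\sum_{z\in\Z^d}\Phi\big(K(\X\cap(Lz+W_L),t)\big)\le C\sum_{y\in\X\cap\Gamma_L}Z(y,\X).\label{e:cut}
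\end{gather}
\end{lemma}

\begin{proof}
The lower bounds follow from \eqref{e:super}. A simplex or a component that is not contained in a single cube has a vertex in $\Gamma_L$. If $\Phi$ is Lipschitz, the upper bounds follow by counting the deleted simplices. Otherwise, use additivity: an untouched component contributes nothing to the difference, and any other component $K_0$ contributes at most $\Phi(K_0)\le CF(K_0)$.
\end{proof}

\begin{proposition}\label{p:lln}
$(a)$ We have $\phi_L(t)\to\phi(t)$ as $L\to\infty$. The function $\phi$ is finite, nondecreasing and left continuous, and it is continuous on $[0,t^*)$.

\smallskip\noindent
$(b)$ For every $t$, $n^{-1}\Phi(K_n(t))\to\phi(t)$ in probability.

\smallskip\noindent
$(c)$ Almost surely, whenever $t_n\to t$,
$$
\phi(t)\le\liminf_{n\to\infty}\frac{\Phi(K_n(t_n))}n\le\limsup_{n\to\infty}\frac{\Phi(K_n(t_n))}n\le\phi(t+).
$$
\end{proposition}

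\begin{proof}
Abbreviate $\Phi[A]=\Phi(K(\HH\cap A,t))$, and similarly for other functionals. Let $\Sigma_L[A]$ be the sum of $\Phi[W]$ over the grid cubes $W=Lz+W_L$ contained in $A$. Its terms are independent and identically distributed. If $A$ is bounded with null boundary, then as $s\to\infty$,
\begin{equation}\label{e:Sigma}
s^{-d}\,\E\,\Sigma_L[sA]\to\phi_L(t)\vol(A),\qquad \Var\Sigma_L[sA]=O(s^d).
\end{equation}

$(a)$ The Mecke formula gives $\phi_L(t)\le C(t^{dk}+t^{d(k+1)})$. Since $\Phi[W_s]\ge\Sigma_L[W_s]$, we have $\liminf_s\phi_s(t)\ge\phi_L(t)$ for every $L$. Thus $\phi_s(t)\to\phi(t)$.

For a given $t$, almost surely no simplex on $\HH\cap W_L$ enters at exactly that scale. So $\phi_L$ is continuous, by dominated convergence. A supremum of continuous nondecreasing functions is left continuous. Finally, apply \eqref{e:cut} to $\HH\cap W_{jL}$, use the Mecke formula, and let $j\to\infty$. This gives $0\le\phi-\phi_L\le C/L$, uniformly on compact subsets of $[0,t^*)$. Hence $\phi$ is continuous there.

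$(b)$ After a translation, $\Omega\subset W_a$ for some $a$. By \eqref{e:super},
\begin{equation}\label{e:sandwich}
\Sigma_L[s\Omega]\le\Phi[s\Omega]\le\Phi[W_{as}]-\Sigma_L[s(W_a\setminus\Omega)].
\end{equation}
By \eqref{e:Sigma} and $(a)$, the difference of the two outer terms has mean
$$
\big(\phi(t)-\phi_L(t)+o(1)\big)a^ds^d .
$$
Using Chebyshev's inequality for $\Sigma_L[s\Omega]$ and Markov's inequality for this nonnegative difference, and then letting $L\to\infty$, we find that $s^{-d}\Phi[s\Omega]\to\phi(t)$ in probability.

Let $(\Pi_v)_{v\ge0}$ be a unit rate Poisson counting process independent of the $X_i$, and put $\PP_v=\{X_1,\dots,X_{\Pi_v}\}$. Then $s\PP_{s^d}$ has the law of $\HH\cap s\Omega$. By monotonicity, for every $x$,
\begin{align*}
\P\big(\Phi(K_n(t))>x\big)\,\P(\Pi_n\ge n)&\le\P\big(\Phi[n^{1/d}\Omega]>x\big),\\
\P\big(\Phi(K_n(t))<x\big)\,\P(\Pi_n\le n)&\le\P\big(\Phi[n^{1/d}\Omega]<x\big).
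\end{align*}
Both $\P(\Pi_n\ge n)$ and $\P(\Pi_n\le n)$ tend to $1/2$, and $(b)$ follows.

$(c)$ We first show that, for $s_j=s_02^j$ with any $s_0>0$,
\begin{equation}\label{e:varsum}
\sum_j s_j^{-2d}\Var\Phi[W_{s_j}]<\infty .
\end{equation}
The argument is the one used for superconvolutive sequences in \cite{hammersley}. Choose $C_0$ with $\Psi:=C_0F-\Phi\ge0$, and let $Y_j=s_j^{-d}\Psi[W_{s_j}]$. These variables are bounded in $L^2$. Split $W_{s_j}$ into $2^d$ cubes of side $s_{j-1}$. By \eqref{e:super},
$$
0\le Y_j\le\overline Y_{j-1}+\zeta_j .
$$
Here $\overline Y_{j-1}$ is an average of $2^d$ independent copies of $Y_{j-1}$, and $\zeta_j$ is $C_0s_j^{-d}$ times the number of $k$- and $(k+1)$-simplices that meet more than one of the smaller cubes. All such simplices lie within distance $t$ of $d$ hyperplanes, so $\|\zeta_j\|_{L^2}\le C/s_j$. Therefore
$$
\E[Y_j^2]\le\E\big[\overline Y_{j-1}^2\big]+\frac C{s_j}=\E[Y_{j-1}^2]-(1-2^{-d})\Var Y_{j-1}+\frac C{s_j}.
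$$
Summing over $j$ gives $\sum_j\Var Y_j<\infty$. Since $\Var F[W_s]=O(s^d)$ by finite range dependence, \eqref{e:varsum} follows.

Now combine \eqref{e:Sigma}, \eqref{e:sandwich} and \eqref{e:varsum}, with $L$ large. Chebyshev's inequality gives
\begin{equation}\label{e:complete}
\sum_j\P\big(|s_j^{-d}\Phi[s_j\Omega]-\phi(t)|>\epsilon\big)<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
For an integer $M\ge1$, the sequence $\sigma_j=2^{j/M}$ is a union of $M$ sequences of the form $s_02^j$. By \eqref{e:complete} and the Borel--Cantelli lemma, almost surely, for all $M$ and all rational $r\ge0$,
$$
\sigma_j^{-d}\,\Phi\big(K(\sigma_j\PP_{\sigma_j^d},r)\big)\to\phi(r).
$$
Also $\Pi_v/v\to1$ almost surely. So if $n$ is large and $\sigma_j^d\le n<\sigma_{j+1}^d$, then $\PP_{\sigma_{j-1}^d}\subset\X_n\subset\PP_{\sigma_{j+2}^d}$. After rescaling, this yields
$$
\Phi\big(K(\sigma_{j-1}\PP_{\sigma_{j-1}^d},2^{-2/M}t_n)\big)\le\Phi(K_n(t_n))\le\Phi\big(K(\sigma_{j+2}\PP_{\sigma_{j+2}^d},2^{2/M}t_n)\big).
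$$
Consequently,
\begin{align*}
\limsup_n n^{-1}\Phi(K_n(t_n))&\le2^{2d/M}\phi(r)&&\text{for rational }r>2^{2/M}t,\\
\liminf_n n^{-1}\Phi(K_n(t_n))&\ge2^{-2d/M}\phi(r)&&\text{for rational }0\le r<2^{-2/M}t.
\end{align*}
Let $M\to\infty$, and use the left continuity of $\phi$ together with $\phi(0)=0$.
\end{proof}

\subsection{Technical result for the proof of Theorem \ref{t:tail}}\label{sec:A2}

We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Propositions 2.4 and 2.6]{resnick}. Note that $R_n$ is regularly varying with exponent $1/\alpha$.

\begin{proposition}\label{p:tail}
Almost surely, whenever $t_n\to t$ with $\lambda^{1/d}t<t^*$,
$$
R_n^{-d}\,\Phi(K_n^\circ(t_n))\to\int_{\|x\|\ge1}u(x)\,\phi\big(u(x)^{1/d}t\big)\,dx .
$$
\end{proposition}

\begin{proof}
Fix $t$ with $\lambda^{1/d}t<t^*$, and take $a,b$ so close to $1$ that $(a\lambda b^{-\alpha})^{1/d}t<t^*$. With $\PP_v$ as in the previous proof, now built on the density $f$, put
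\begin{gather*}
\Y_n=\PP_{an}\setminus B(0,bR_n),\qquad \Phi_n=\Phi(K(\Y_n,t)),\\
I(a,b,t)=\int_{\|x\|\ge b}au(x)\,\phi\big((au(x))^{1/d}t\big)\,dx .
\end{gather*}
The function $I$ is continuous, by dominated convergence. Indeed, $\phi$ has at most countably many discontinuities, it is continuous at $0$, and the level sets of $u$ are null.

The intensity of the Poisson process $\Y_n$ at $R_nx$ converges to $au(x)$, uniformly on compact subsets of $\{\|x\|\ge b\}$. Fix $\alpha'\in(d,\alpha)$ and $\eta>0$. By Potter's bounds, for large $n$ this intensity is at most
$$
\bar u(x)=(1+\eta)\,a\lambda b^{-\alpha}\,(\|x\|/b)^{-\alpha'},\qquad\|x\|\ge b .
$$
For small $\eta$, the process $\Y_n$ is thus dominated by a homogeneous Poisson process whose intensity $v$ satisfies $v^{1/d}t<t^*$. Hence $Z(y,\Y_n\cup\{y\})$ has a second moment that is bounded uniformly in $y$ and in large $n$. The Poincar\'e inequality and \eqref{e:addone} give
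\begin{equation}\label{e:tailvar}
\Var\Phi_n\le CR_n^d\int_{\|x\|\ge b}\bar u(x)\,dx\le CR_n^d .
\end{equation}

To find the mean, let $\Sigma_{n,L}$ be the sum over the cubes in \eqref{e:cut} with $\X=\Y_n$. By \eqref{e:cut} and the Mecke formula,
$$
\limsup_{n\to\infty}R_n^{-d}\,\E\big[\Phi_n-\Sigma_{n,L}\big]\le C/L .
$$
Fix $x$ with $\|x\|>b$, and put $w=au(x)$. On the grid cube containing $R_nx$, the intensity converges uniformly to $w$. By scaling, the expected contribution of this cube, divided by $L^d$, tends to $w\,\phi_{Lw^{1/d}}(w^{1/d}t)$. These contributions are dominated by $C\min(1,\|x\|^{-\alpha'})$. Letting $n\to\infty$ and then $L\to\infty$, and using dominated convergence twice, we obtain $R_n^{-d}\,\E[\Phi_n]\to I(a,b,t)$.

Let $n_j=\lfloor(1+\delta)^j\rfloor$ with $\delta>0$. Since $R_{n_j}$ grows geometrically, \eqref{e:tailvar} and the Borel--Cantelli lemma show that
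$$
R_{n_j}^{-d}\,\Phi_{n_j}\to I(a,b,t)\quad\text{a.s.}
$$
This holds simultaneously for all rational $a,b,t,\delta$ in the permitted range. Given $\epsilon>0$, take $\delta$ small enough. Then almost surely, for large $j$ and $n_j\le n\le n_{j+1}$, we have $|R_n/R_{n_j}-1|\le\epsilon$ and
$$
\PP_{(1-\epsilon)n_j}\setminus B(0,(1+\epsilon)R_{n_j})\subset\X_n\setminus B(0,R_n)\subset\PP_{(1+\epsilon)n_j}\setminus B(0,(1-\epsilon)R_{n_j}).
$$
The claim now follows from the monotonicity of $\Phi$ and the continuity of $I$.
\end{proof}

\subsection{Finite configurations with torsion}

\begin{lemma}\label{l:moore}
Let $k\le d-3$, $q\in\Q$ and $t>0$. For all sufficiently large $L$,
$$
\P\Big(N_q\big(K(\HH\cap[t,L-t)^d,t)\big)\ge1\Big)>0 .
$$
\end{lemma}

\begin{proof}
The map $z\mapsto(z^q,(1-|z|)z)$ sends the closed unit disk of $\mathbb C$ into $\mathbb C^2=\R^4$. Its image is a circle with a disk attached by a map of degree $q$. Suspending $k-1$ times gives a compact set $E\subset\R^{k+3}\subset\R^d$ with $H_k(E;\Z)\cong\Z/q\Z$. Being a finite CW complex, $E$ is a retract of a neighborhood \cite[Appendix]{hatcher}. After a dilation, we may take this to be the open $2t$-neighborhood $O$ of $E$. For large $L$, a translation puts $O$ inside $[t,L-t)^d$.

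Cover $E$ by finitely many open balls of radius $t/4$ centered on $E$. With positive probability, the set $\Y=\HH\cap[t,L-t)^d$ meets each of these balls and is contained in their union. On this event the balls $B(y,t/2)$, $y\in\Y$, cover $E$. A subordinate partition of unity defines a continuous map from $E$ to the \v{C}ech complex of $\Y$, and hence to $K(\Y,t)$. Extending the inclusion of the vertices linearly gives a map $K(\Y,t)\to O$.

The composite $E\to O$ moves each point by less than $t/2$, so it is homotopic in $O$ to the inclusion. Following it with the retraction $O\to E$, we see that the identity of $H_k(E;\Z)$ factors through $H_k(K(\Y,t);\Z)$. Therefore $\Z/q\Z$ is a direct summand of the latter group, and $N_q(K(\Y,t))\ge1$.
\end{proof}

\end{document}
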